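\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\MR}{M_{\rm R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}

\title{Weighing TeV-scale black hole remnants with their last quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collider produced black hole that leaves a stable remnant yields less
transverse momentum and more particles than one that decays completely.
The first effect can be imitated by a smaller initial mass, and the second
depends on an infrared cutoff. We derive a signature with neither drawback.
For a broad class of evaporation laws, with exact recoil, we prove that the
soft primary quanta form a plateau $\dd N=c\,\dd k_T/k_T$, where $c=6/11$ for
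the usual microcanonical law with Fermi or Boltzmann statistics. Their
azimuthal distribution around the remnant's transverse momentum is a universal
function, and its forward-backward asymmetry equals the remnant's transverse
velocity. This determines the mass of an invisible remnant without knowledge
of the initial mass, the parton densities, the entropy or the number of extra
dimensions. We also obtain the first correction to the soft limit, and a mass
estimator in which it cancels.
\end{abstract}

\section{Black Holes and Remnants in Hadron Collisions}

With large extra dimensions \cite{ADD}, gravity can become strong not far above
the electroweak scale, and colliding partons can form black holes \cite{prod}.
These would evaporate inside the detector, mostly into Standard Model
particles; see \cite{Kanti} for a review. None has been found. A recent CMS
search excludes masses up to about 11~TeV, depending on the model \cite{CMS},
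and the prospects at 100~TeV are under study \cite{LP}. The end of the
evaporation is the least understood stage, and the one that would teach us most
about quantum gravity.

One possible end is a stable remnant of mass $\MR$. Koch, Bleicher and
Hossenfelder simulated this case \cite{KBH,Hoss}. They found that the summed
transverse momentum drops by roughly $\MR$ and that additional low-energy
particles appear, and they identified $\MR$ as the main observable. Later
simulations treated noncommutative black holes \cite{Gingrich}, the missing
momentum carried by neutral remnants \cite{BCDV}, and the ionization by charged
ones \cite{ABCCM}.

These studies give distributions for chosen models of production and decay. To
our knowledge, no method is known that extracts the mass of a neutral remnant
without such a choice. The endpoint methods for invisible particles
\cite{mass} assume parents of fixed mass, whereas every black hole in the decay
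chain has a continuous mass spectrum.

We build on two earlier observations. First, the approach to the remnant
produces ever softer quanta, which the simulations remove with a cutoff
\cite{KBH,Gingrich}. Similar cascades have been simulated for near-continuum
dark matter \cite{FLP}. Second, an evaporating hole performs a random walk under
its recoil \cite{recoil}, for which an exact second-moment recursion is given in
\cite{Ghosh}. We also borrow from astrophysics the idea of reading a velocity
from the anisotropy of number counts \cite{aberr}.

In this work we derive the joint distribution of the soft quanta and the
remnant's transverse momentum, with error estimates. The soft quanta show the
remnant's velocity and the missing momentum shows its momentum, so together they
give its mass. All results are analytic and refer to the primary quanta, before
showering and fragmentation.

\section{Soft Signatures of Black Hole Relics}

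\paragraph{The emission law.}
Let $\Delta=M-\MR$ be the excess mass of the hole. In each step the hole emits
one massless quantum on the brane, isotropically in its current rest frame, and
loses a mass $\delta\in(0,\Delta)$ with probability density proportional to
$w(\Delta,\delta)$. The directions are independent of each other, of the initial
state and of the sequence of masses. The microcanonical spectrum of
\cite{KBH,Hoss} corresponds to
\begin{equation}\label{w}
w(\Delta,\delta)=\frac{\delta^2}{\exp[S(M)-S(M-\delta)]+s}\ ,
\end{equation}
where $S$ is the entropy and $s=1,0,-1$ for Fermi, Boltzmann and Bose
statistics.

We allow more general laws. Let $q_\Delta(\xi)$ be the density of the surviving
fraction $\xi=1-\delta/\Delta$. We call the law \emph{scaling} if there are a
bounded probability density $q$ on $(0,1)$ and an exponent $0<\theta\le1$ with
\begin{equation}\label{scaling}
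|q_\Delta(\xi)-q(\xi)|\le C\Delta^\theta q(\xi)\ ,
\qquad\text{and we set}\qquad
\frac1c=\int_0^1 q(\xi)\ln\frac1\xi\,\dd\xi\ .
\end{equation}
We call it \emph{regular} if $w=\delta^{a-1}g(\Delta,\delta)$, where
$a\in\{2,3,4\}$ and $g$ is smooth and positive for
$0\le\delta\le\Delta\le\Delta_{\max}$. A regular law is scaling, with
\begin{equation}\label{c}
\theta=1\ ,\qquad q=a(1-\xi)^{a-1}\ ,\qquad
c=\Big(1+\frac12+\dots+\frac1a\Big)^{-1} .
\end{equation}

For any smooth entropy with $S'>0$, in any number of dimensions, Eq.~(\ref{w})
is regular. It has $a=3$, $c=6/11$ for $s=0,1$, and $a=2$, $c=2/3$ for $s=-1$.
A sum of regular laws over species is regular, with the smallest $a$. Greybody
factors of the form (power of $\delta$)$\times$(smooth positive function) only
change $a$ and $g$. Sampling the quantum's energy instead of the mass loss
\cite{Sampaio} only changes $g$. Remnants of zero temperature, with
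$S'\propto\Delta^{-1/2}[1+O(\Delta^{1/2})]$, give a scaling law with
$\theta=1/2$. There $q\propto(1-\xi)^2$ for $s=0,1$, and
$q\propto(1-\xi)(1+\sqrt\xi)$ for $s=-1$.

\paragraph{The recoil.}
Bold letters denote vectors transverse to the beam, and plain letters their
moduli. Let $M_n$ be the mass after $n$ steps and $\bu_n$ the transverse part of
the four-velocity. With $\eta_n=\ln(M_{n-1}/M_n)$, the $n$th quantum has energy
\begin{equation}
\omega_n=\delta_n\Big(1-\frac{\delta_n}{2M_{n-1}}\Big)=M_n\sinh\eta_n
\end{equation}
in the rest frame of its parent. Boosts along the beam leave transverse
components unchanged. Writing $\bu=\bu_{n-1}$ and $\gamma=\sqrt{1+u^2}$,
four-momentum conservation therefore gives the quantum's transverse momentum
$\bk_n$ and the new velocity as
\begin{equation}\label{step}
\bk_n=\omega_n\bb\ ,\qquad
\bu_n=\bu\cosh\eta_n-(\bb-\bu)\sinh\eta_n\ ,\qquad
\bb=\be+\bu+\frac{\bu\,(\bu\cdot\be)}{1+\gamma}\ .
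\end{equation}
Here $\be$ is the transverse part of a uniformly distributed unit vector. A bar
will denote the average over this vector, so that $\overline{\bb}=\bu$. The
remnant has transverse momentum $\bp=\MR\bu_\infty$. It balances all other
particles, so for an invisible remnant it is the missing transverse momentum,
apart from neutrinos, which we treat below.

The collider energy bounds all $\Delta_n$ and $u_n$. About the production we
assume only that $\Delta_0$ is bounded away from zero, or else that it is
independent of $\bu_0$ and has a Lipschitz density on $[0,\Delta_{\max}]$. The
second case covers production down to the threshold $\MR$, as in \cite{KBH}.

\paragraph{The soft spectrum.}
Let $f(\by,\bp)$ be smooth and vanish unless $y_1\le y\le y_2$, where $y_1>0$.
The event average
\begin{equation}
N_\kappa[f]=\Big\langle\sum_{n\ge1}f(\bk_n/\kappa,\bp)\Big\rangle
\end{equation}
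probes quanta with transverse momenta of order $\kappa$. Measuring it does not
require the order of emission. Our main result is the following.

\medskip\noindent\textbf{Theorem.} {\it
(i) For every scaling law there is an $\alpha>0$ such that
$N_\kappa[f]=L_0[f]+O(\kappa^\alpha)$ as $\kappa\to0$, where
\begin{align}
L_0[f]&=c\,\Big\langle\int_0^\infty\frac{\dd y}{y}\int_0^{2\pi}\dd\varphi\;
W(\varphi,u)\,f(\by,\bp)\Big\rangle\ ,\label{L0}\\
W(\varphi,u)&=\frac1{2\pi D}\Big[1+\frac{u\cos\varphi}{\sqrt D}
\arccos\Big(-\frac{u\cos\varphi}{\gamma}\Big)\Big]\ ,
\qquad D=1+u^2\sin^2\varphi\ .\label{W}
\end{align}
Here $\bu=\bp/\MR$, and $\varphi$ is the angle from $\bp$ to $\by$.

(ii) For every regular law and every $\alpha<2$,
$N_\kappa[f]=L_0[f]+\kappa L_1[f]+O(\kappa^\alpha)$, where
\begin{align}
L_1[f]&=c\,\Big\langle\int_0^\infty\dd t\;
\overline{\big[\Lambda^{-1}f+(\bu-\bb)\cdot\nabla_{\bp}f\big](t\bb,\bp)}\,
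\Big\rangle\ ,\label{L1}\\
\frac1\Lambda&=\frac1{(a-1)\Theta}+\frac1{2\MR}\ ,\qquad
\frac1\Theta=-\partial_\delta\ln g(0,0)\ .\label{Lambda}
\end{align}}

For the proof we solve an exactly scale invariant cascade without recoil, and
then sum the errors that this solution makes along the true cascade. Put
$\tau=\theta$ in case (i) and $\tau=2$ in case (ii). Take $0<\alpha<\tau$, with
$\alpha$ small in case (i) and $\alpha>1$ in case (ii). The constants $C$ depend
on the model, on $\alpha$, and on the support and finitely many derivatives of
$f$. They do not depend on $\kappa$, and all bounds are uniform for $\bu$ in a
fixed disc.

\medskip\noindent\emph{Step 1: a single emission.}
The vector $\be$ has density $1/(2\pi\sqrt{1-e^2})$. Along and across $\bu$ we
have $b_\parallel=\gamma e_\parallel+u$ and $b_\perp=e_\perp$. Hence $\bb$ has
density
\begin{equation}\label{rho}
\rho_{\bu}(\bb)=\frac1{2\pi}\big[1+2\,\bu\cdot\bb-b^2-(\bu\times\bb)^2\big]^{-1/2}
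=\frac1{2\pi}\big[1+2ub\cos\varphi-Db^2\big]^{-1/2}
\end{equation}
where the bracket is positive. The elementary radial integral
$\int\rho_{\bu}\,b\,\dd b$ equals $W(\varphi,u)$. Define
\begin{equation}\label{F}
F(\omega,\bu)=\overline{f\big(\omega\bb/\kappa,\ \MR\bu+\omega(\bu-\bb)\big)}\ ,
\qquad B(\omega)=\min(1,\kappa^2/\omega^2)\ .
\end{equation}
Only bounded $\omega$ occur in the cascade, and we cut $F$ off smoothly beyond
that range. Since $b$ is bounded, $F=0$ for $\omega<\kappa/C$.

The function $F$, and its derivatives up to second order in $\ln\omega$ and
$\bu$, are bounded by $CB(\omega)$. For bounded $\omega/\kappa$ this follows by
differentiating under the bar. For large $\omega/\kappa$, write the bar as
$\int\dd^2b\,\rho_{\bu}$. Only the disc $b\le y_2\kappa/\omega$ contributes, and
there $\rho_{\bu}$ is smooth in $\bb$ and $\bu$. For the same reason, the
probability of $\omega b\le y_2\kappa$ is at most $CB(\omega)$.

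\medskip\noindent\emph{Step 2: the mass variable.}
In case (i) put $x=\Delta$. In case (ii) put
\begin{equation}
x=\int_0^\Delta e^{2\lambda t}\,\dd t\ ,\qquad\lambda=\frac1{(a+1)\Theta}\ .
\end{equation}
From now on $\xi=x'/x$ is the ratio of successive values of $x$, and $q_x$ is its
density. In case (ii), $q_x\propto\delta^{a-1}g\,\dd\Delta'/\dd x'$, and up to
relative errors $O(x^2)$
\[
\delta=x(1-\xi)[1-\lambda x(1+\xi)]\ ,\quad
g=g(\Delta,0)\Big[1-\frac{x(1-\xi)}\Theta\Big]\ ,\quad
\frac{\dd\Delta'}{\dd x'}=1-2\lambda x\xi\ .
\]
The first-order terms that depend on $\xi$ add up to
$x\xi\,[\Theta^{-1}-(a+1)\lambda]=0$. The others cancel on normalizing. Thus
\begin{equation}\label{qx}
q_x(\xi)=q(\xi)\,[1+x^2r(x,\xi)]\qquad\text{in case (ii)},
\end{equation}
with $r$ smooth on $[0,x_{\max}]\times[0,1]$.

In both cases $|q_x-q|\le Cx^\tau q$, and the energy $\omega(x,\xi)$ lies between
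fixed multiples of $\omega_0=x(1-\xi)$. Since $B\le(\kappa/\omega)^\alpha$ and
$\int q\,(1-\xi)^{-\alpha}\dd\xi<\infty$,
\begin{equation}\label{B}
\int_0^1q(\xi)B(\omega_0)\,\dd\xi\le C(\kappa/x)^\alpha\ .
\end{equation}
The densities $q_x$ are uniformly bounded, so $\int q_x\xi^{\tau-\alpha}\dd\xi$
stays below a constant smaller than one. Hence $x_n\to0$ almost surely, and a
geometric series gives
\begin{equation}\label{sum}
\Big\langle\sum_{n\ge0}x_n^\tau\,(\kappa/x_n)^\alpha\Big\rangle\le C\kappa^\alpha\ .
\end{equation}

\medskip\noindent\emph{Step 3: the later recoils.}
Fix $n$ and write $x=x_{n-1}$, $\bu=\bu_{n-1}$. By (\ref{step}),
$\MR\bu_n=\MR\bu+\omega_n(\bu-\bb)+O(x^2)$ and $\bp-\MR\bu_n=O(x)$. Averaging
over the later directions turns $\bu_\infty$ into
$\bu_n\prod_{j>n}\cosh\eta_j=\bu_n+O(x^2)$. By Taylor's formula, replacing $\bp$
in $f(\bk_n/\kappa,\bp)$ by the second argument in (\ref{F}) therefore causes a
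mean error $O(x^2)$, given the first $n$ steps. There is no error unless
$k_n\le y_2\kappa$. Step 1 and Eqs.~(\ref{B}), (\ref{sum}) now give
\begin{equation}\label{NF}
N_\kappa[f]=\Big\langle\sum_{n\ge1}F(\omega_n,\bu_{n-1})\Big\rangle+O(\kappa^\alpha)\ .
\end{equation}

\medskip\noindent\emph{Step 4: the scale invariant cascade.}
For independent ratios with density $q$, the sums of the $\ln(1/\xi)$ form a
renewal process. Let $h(t)$ be the mean density of its points at $t>0$. Its
Laplace transform is $\hat q/(1-\hat q)$, where
$\hat q(\zeta)=\int q\,\xi^\zeta\dd\xi$. We need
\begin{equation}\label{h}
|h(t)-c|\le Ce^{-\sigma t}\qquad\text{for some }\sigma>\alpha\ .
\end{equation}
In case (ii) the transform is $[\prod_{j=1}^a(1+\zeta/j)-1]^{-1}$. It has a pole
at $0$ with residue $c$. Its other poles are simple and lie at $-3$ for $a=2$, at
$-3\pm i\sqrt2$ for $a=3$, and at $-5$, $(-5\pm i\sqrt{15})/2$ for $a=4$. So
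(\ref{h}) holds with $\sigma=5/2$.

In case (i) we recall a standard argument of renewal theory \cite{Stone}. The
density $h_1(t)=e^{-t}q(e^{-t})$ of one step is $O(e^{-t})$. Thus $\hat q$ is
analytic for ${\rm Re}\,\zeta>-1$, and it tends to zero as
$|{\rm Im}\,\zeta|\to\infty$, uniformly in closed strips. Also $|\hat q|<1$ for
${\rm Re}\,\zeta\ge0$, $\zeta\ne0$. For small $\sigma>0$, the only zero of
$1-\hat q$ with ${\rm Re}\,\zeta\ge-\sigma$ is therefore the simple zero at the
origin. The transform $\hat q^2/(1-\hat q)$ of $h-h_1$ is integrable on the lines
${\rm Re}\,\zeta=\pm\sigma$, by Plancherel's theorem. Moving the inversion
contour to ${\rm Re}\,\zeta=-\sigma$ gives (\ref{h}), and we choose
$\alpha<\sigma$.

Now put $G(x,\bu)=\int_0^1q(\xi)F(\omega(x,\xi),\bu)\,\dd\xi$ for $x\le x_{\max}$,
and $G=0$ beyond. Suppressing the argument $\bu$, define
\begin{equation}
J=c\int_0^\infty G(z)\frac{\dd z}z\ ,\qquad
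\Psi(x)=G(x)+\int_0^xh\Big(\ln\frac xz\Big)G(z)\frac{\dd z}z-J\ .
\end{equation}
The renewal equation $h=h_1+h_1*h$ implies
\begin{equation}\label{Poisson}
\Psi(x)=G(x)+\int_0^1q(\xi)\Psi(x\xi)\,\dd\xi\ .
\end{equation}
For $x<\kappa/C$ we have $G=0$ and $\Psi=-J$. Let $\|\cdot\|$ be the $C^2$ norm
in $\bu$. Step 1 and (\ref{B}) give $\|G\|\le C(\kappa/x)^\alpha$. Writing
$\Psi=G+\int_0^x(h-c)G\,\dd z/z-c\int_x^\infty G\,\dd z/z$ and using (\ref{h}),
we obtain
\begin{equation}\label{Psi}
\|\Psi(x)\|\le C\min\big(1,(\kappa/x)^\alpha\big)\ .
\end{equation}
In case (ii) there is a further cancellation. Multiply (\ref{Poisson}) by $x$ and
let $x\to\infty$. Because $\alpha>1$, dominated convergence yields
$q(0)\int_0^\infty\Psi\,\dd x=0$, and $q(0)=a$. Therefore
\begin{equation}\label{cancel}
\Big\|\int_0^1\Psi(x\xi)\,\dd\xi\Big\|
=\Big\|\frac1x\int_x^\infty\Psi(z)\,\dd z\Big\|\le C(\kappa/x)^\alpha\ .
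\end{equation}

\medskip\noindent\emph{Step 5: the true cascade.}
Let $A_\eta$ be the operator that averages a function of $\bu$ over the recoil
(\ref{step}). Given the state $(x,\bu)$ after $n-1$ steps, Eq.~(\ref{Poisson})
shows that the mean of $F(\omega_n,\bu)+\Psi(x_n,\bu_n)-\Psi(x,\bu)$ is
\begin{equation}\label{res}
\int_0^1(q_x-q)F\,\dd\xi+\int_0^1K(\xi)\Psi(x\xi)\,\dd\xi\ ,
\qquad K(\xi)=q_x(\xi)A_{\eta(x,\xi)}-q(\xi)\ .
\end{equation}
We claim that this is $O(x^\tau(\kappa/x)^\alpha)$. For the first integral this
follows from (\ref{B}). For the second, note that $\partial_\eta A_\eta$ vanishes
at $\eta=0$, because $\overline{\bb}=\bu$. As maps from $C^2$ to bounded
functions, $A_\eta-1=O(\eta^2)$ and $\partial_\eta A_\eta=O(\eta)$, with
$\eta=O(x)$. Thus $K=O(x^\tau)$. In case (i) the claim follows from (\ref{Psi}),
since $\xi^{-\alpha}$ is integrable. In case (ii), Eq.~(\ref{qx}) and
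$\partial_\xi\eta=O(x)$ give in addition $K(\xi)-K(0)=O(x^2\xi)$. We bound the
contribution of $K(0)$ by (\ref{cancel}) and the rest by (\ref{Psi}), since
$\xi^{1-\alpha}$ is integrable. This proves the claim.

The initial term obeys $\langle\Psi(x_0,\bu_0)\rangle=O(\kappa^\alpha)$. If $x_0$
is bounded away from zero, this is (\ref{Psi}). Otherwise the argument just given
applies, with the Lipschitz density of $x_0$ in place of $K$.

We sum (\ref{res}) over $n$. The $\Psi$ terms telescope, and $\Psi(x_n,\bu_n)$
tends boundedly to $-J(\bu_\infty)$. With (\ref{sum}) and (\ref{NF}),
\begin{equation}\label{NJ}
N_\kappa[f]=\langle J(\bp/\MR)\rangle+O(\kappa^\alpha)\ .
\end{equation}

\medskip\noindent\emph{Step 6: evaluation of $J$.}
Expanding (\ref{F}) in its second argument gives
$F=F_0+\omega F_1+O(\omega^2B)$, where
\[
F_0=\overline{f(\omega\bb/\kappa,\MR\bu)}\ ,\qquad
F_1=\overline{(\bu-\bb)\cdot\nabla_{\bp}f(\omega\bb/\kappa,\MR\bu)}
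\]
are both $O(B)$. The substitution $y=\omega b/\kappa$ and Step 1 show that
$c\,\langle\int F_0\,\dd\omega/\omega\rangle=L_0[f]$.

In case (i), $F(\omega)=F_0(\omega_0)+O(xB(\omega_0))$. By (\ref{B}), the
remainder contributes $O(\kappa^\alpha)$ to $J$, and so does extending the $x$
integral to infinity. At fixed $\xi$ we have $\dd x/x=\dd\omega_0/\omega_0$. This
proves (i).

In case (ii), $\ln(\omega/\omega_0)=-x\mu(\xi)+O(x^2)$ with
$\mu=\lambda(1+\xi)+(1-\xi)/(2\MR)$. Hence
\[
F(\omega)=F(\omega_0)-x\mu(\xi)\,\omega_0\,\partial_\omega F(\omega_0)
+O\big(x^2B(\omega_0)\big)\ .
\]
The remainder and the extension of the $x$ integral again cost
$O(\kappa^\alpha)$, since $1<\alpha<2$. We integrate the second term by parts and
use
\[
\int_0^1\frac{q(\xi)\mu(\xi)}{1-\xi}\,\dd\xi
=\lambda\,\frac{a+1}{a-1}+\frac1{2\MR}=\frac1\Lambda\ .
\]
The result is $J=c\int(\omega^{-1}+\Lambda^{-1})F\,\dd\omega+O(\kappa^\alpha)$.
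Up to $O(\kappa^2|\ln\kappa|)$, this integral equals
$\int_0^\infty(F_0/\omega+F_0/\Lambda+F_1)\,\dd\omega$. Setting $\omega=\kappa t$
in the last two terms gives $\kappa L_1[f]$ and proves (ii). \hfill$\square$

\paragraph{Spectrum and multiplicity.}
Since $W$ is normalized, the soft limit of the spectrum is
\begin{equation}\label{plateau}
\frac{\dd N}{\dd\ln k}=c
\end{equation}
in every bin of $\bp$. For $c=6/11$ this is $1.26$ quanta per decade and event.
In contrast, any decay with a finite mean number of primary particles has
$N_\kappa[f]\to0$, by dominated convergence. That includes a complete decay, and
also a remnant left by stopping the evaporation abruptly, as in \cite{BCDV}.

Summing the theorem over a smooth partition into octaves, whose errors form a
geometric series, gives $c\ln(\MR/\kappa)+O(1)$ quanta with $k>\kappa$. This is
the law behind the low-energy excess of \cite{KBH,Hoss,Gingrich}, and it shows how
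the primary multiplicity depends on the cutoff. The plateau does not depend on
it: ending the cascade once $\Delta<\epsilon$ removes only quanta with
$k=O(\epsilon)$ and shifts $\bp$ by $O(\epsilon)$.

By (\ref{L1}), the first correction to (\ref{plateau}) has relative order
$k/\Lambda$. For Eq.~(\ref{w}) with $s=0$ one has $\Theta=1/S'(\MR)$. The standard
entropy of \cite{KBH}, with two extra dimensions and $\MR$ equal to the
fundamental scale $M_{\rm f}$, gives $\Theta=3^{4/3}M_{\rm f}/(2\pi)$ and
$\Lambda\approx0.8\,M_{\rm f}$. In this sense quanta of 100~GeV are soft when
$M_{\rm f}$ is several TeV.

\paragraph{Total transverse momentum.}
For comparison we evaluate the main observable of \cite{KBH,Hoss}, at fixed $M_0$
and $\bu_0=0$. In the initial rest frame the event is isotropic, so the mean
transverse momentum is $\pi/4$ times the radiated energy. Each emission
multiplies the mean four-velocity by $\cosh\eta_n$. Hence
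\begin{equation}\label{sumpt}
\Big\langle\sum_nk_n\Big\rangle=\frac\pi4\,(M_0-\Gamma\MR)\ ,\qquad
1\le\Gamma=\Big\langle\prod_n\cosh\eta_n\Big\rangle\le\frac{M_0^2+\MR^2}{2M_0\MR}\ ,
\end{equation}
where we used $\prod\cosh\eta_n\le\cosh\sum\eta_n$. For $M_0\le2\MR$ the deficit
relative to a complete decay lies between $0.78\,\MR$ and $0.99\,\MR$, whatever
the emission law. This accounts for the shift seen in the simulations. However, a
complete decay from the mass $M_0-\Gamma\MR$ has the same mean. The shift thus
measures $\MR$ only if the initial masses are known, and these depend on the
production threshold and on the energy lost in formation.

\paragraph{The remnant mass.}
The angular distribution (\ref{W}) has no such ambiguity, since it depends on
$p/\MR$ alone. A quantum moves into the half plane of $\bp$ when
$e_\parallel>-u/\gamma$, and $e_\parallel$ is uniform on $[-1,1]$. Thus $W$ gives
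that half plane the weight $(1+\beta)/2$, where $\beta=u/\gamma$.

Let $N_+$ and $N_-$ be the mean numbers of quanta with $\bk\cdot\bp>0$ and
$\bk\cdot\bp<0$, in a window $y_1\kappa<k<y_2\kappa$ and a bin of $p>0$ whose
edges have zero probability. Since $N_\kappa$ is a positive measure, the limit in
(i) extends to these sharp cuts. For every scaling law,
\begin{equation}\label{asym}
\lim_{\kappa\to0}\frac{N_+-N_-}{N_++N_-}
=\Big\langle\frac p{\sqrt{p^2+\MR^2}}\Big\rangle_{\rm bin}\ .
\end{equation}
The right side is strictly decreasing in $\MR$, and the distribution of $p$ is
measured. So (\ref{asym}) fixes $\MR$ uniquely. For a narrow bin it reads
\begin{equation}\label{massformula}
\MR=\lim_{\kappa\to0}\frac{2p\,\sqrt{N_+N_-}}{N_+-N_-}\ .
\end{equation}
As a rough estimate, treating $N$ quanta as independent gives a relative
statistical error $\gamma/(\beta\sqrt N)$. At $\beta=0.3$, an error of 10\% needs
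about 1200 quanta.

At finite $\kappa$, Eq.~(\ref{L1}) contains two biases. One is the slope of the
spectrum. The other is the quantum's own contribution to $\bp$, familiar from flow
analyses of nuclear collisions \cite{DO}. Both can be removed without knowing the
model. Choose a smooth weight $\chi$ of compact support in $(0,\infty)$ with
\begin{equation}\label{chi}
\int\chi(y)\,\frac{\dd y}y=1\ ,\qquad\int\chi(y)\,\dd y=0\ .
\end{equation}
If $\chi_0$ meets the first condition, then $2\chi_0(y)-\chi_0(y/2)$ meets both.
Let $v(u)=\int W\cos\varphi\,\dd\varphi=\pi u/4+O(u^3)$. For a trial mass $m$, form
\begin{equation}\label{est}
\Phi_\kappa(m)=\Big\langle\sum_n\chi(k_n/\kappa)\;p\,
\big[\cos\varphi_n-v(p/m)\big]\Big\rangle\ .
\end{equation}

\medskip\noindent\textbf{Corollary.} {\it
Take a regular law and a compact interval of positive masses with $\MR$ in its
interior. For small $\kappa$, $\Phi_\kappa$ has a zero in this interval, and every
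such zero equals $\MR+O(\kappa^\alpha)$ for all $\alpha<2$.}

\medskip\noindent
Indeed, the test function in (\ref{est}) is smooth, because $W$ is smooth in the
vector $\bu$. The second condition in (\ref{chi}) makes the $t$ integral in
(\ref{L1}) vanish for each $\bb\ne0$. Uniformly on the interval, therefore,
\[
\Phi_\kappa(m)=c\,\big\langle p\,[v(p/\MR)-v(p/m)]\big\rangle+O(\kappa^\alpha)\ .
\]
We have $v'>0$, since $b_\parallel/b$ increases with $b_\parallel$ and
$\partial_ub_\parallel=1+\beta e_\parallel>0$. Also $\bp$ is not almost surely
zero, since its mean given the first step is a positive multiple of $\bu_1$. The
leading term thus vanishes at $\MR$ and has a positive derivative throughout the
interval, which proves the statement. \hfill$\square$

\paragraph{Unobserved particles.}
Neutrinos also contribute to the missing momentum. Suppose that each fermion is a
neutrino with a known probability $\nu$, independently of the kinematics. For
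massless Standard Model fermions with a common emission law, $\nu=6/90$. Their
effect can then be undone by the inverse Bernoulli transformation used for
inefficient detectors \cite{KHL}.

Let $\mathcal O$ be any function of the list of quanta with $k>\epsilon$, for
instance the sum in (\ref{est}) with $\bp$ computed from the momentum balance. Let
$V$ be the observed list, containing $N_F$ fermions. Then
\begin{equation}
\widehat{\mathcal O}=(1-\nu)^{-N_F}\sum_X(-\nu)^{|X|}\,\mathcal O(V\setminus X)\ ,
\end{equation}
summed over all subsets $X$ of these fermions, has the same mean as $\mathcal O$
on the full list. To see this, fix the kinematics and consider one fermion. If it
is seen, with probability $1-\nu$, it contributes
$(\mathcal O_{\rm with}-\nu\mathcal O_{\rm without})/(1-\nu)$. Otherwise it
contributes $\mathcal O_{\rm without}$. The mean is $\mathcal O_{\rm with}$, and
one repeats this for each fermion. By (\ref{plateau}), the quanta below the
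threshold carry a mean transverse momentum of only $O(\epsilon)$.

Other effects lie outside our model. Gravitons that carry off net transverse
momentum would separate $\bp$ from the missing momentum. Particle masses, or a gap
in the black hole's mass spectrum, limit the plateau from below. We have neglected
the hole's spin and the effect of its charges on the emission. Parton showers
produce a logarithmic spectrum of their own, which suggests using isolated leptons
in an experiment. A forecast for a given collider needs these effects, the detector
acceptance, and the numerical size of the remainder in (ii), which we have not
evaluated.

\section{Conclusions}

We have derived the soft spectrum of a black hole that evaporates towards a
remnant, jointly with the remnant's transverse momentum. It is a plateau of known
height, which is absent from the primary spectrum of a complete decay. Its angular
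shape is the same for all scaling emission laws and depends only on $p/\MR$. The
deficit in total transverse momentum found earlier reveals the remnant mass only
if the production is known. Equation (\ref{massformula}) gives that mass from
transverse momenta alone, and for regular laws the estimator (\ref{est}) has no
bias at first order in the energy of the quanta used.

\end{document}
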